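\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}

\begin{document}

\centerline{\LARGE\bf The DNA inequality in higher dimensions}
\smallskip
\centerline{\LARGE\bf and on curved surfaces}
\bigskip

{\small
A closed curve in $\R^n$ with mean absolute curvature $T$ can be contracted
into a plane so that the convex hull of the image has perimeter at least
$2\pi/T$. This gives the DNA inequality in every dimension, in terms of mean
width, and the exact constant for every ellipsoid. On surfaces of variable
curvature with unique geodesics and no conjugate points, a sharp DNA inequality
is proved with a remainder term. All its cases of equality are found, in
particular in the open hemisphere.}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{1. Problem setting. Results and main ideas}

Throughout, $\Gamma$ is a closed curve in $\R^n$ or on a Riemannian surface,
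parametrized by arc length, whose velocity has bounded variation. We write
$L(\Gamma)$ for its length and $V(\Gamma)$ for its {\it full rotation}. This is
the angular variation of the velocity with respect to parallel transport, a
corner being counted with its exterior angle. The {\it mean absolute curvature}
is $T(\Gamma)=V(\Gamma)/L(\Gamma)$. Convex sets are assumed compact unless they
are half-planes or sectors. The boundary of a segment is the segment passed twice.

Tabachnikov's {\it DNA inequality} [1] says that $T(\Gamma)\ge T(\partial K)$
if $\Gamma$ lies in a plane convex set $K$. It was proved by Lagarias and
Richardson [2]. Nazarov and Petrov [3] showed that equality holds only for
multiple circuits of $\partial K$. They also proved the inequality in a
hemisphere, leaving the case of equality open there, and showed that it fails in
the Lobachevskii plane. Larson [4] studied non-convex plane cells. In higher
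dimensions the only sharp result known to us concerns the ball of radius $r$,
where $T\ge1/r$ (Chakerian [6], following F\'ary [5]).

We extend the inequality in two directions. For a compact set $X\subset\R^n$ put
$$P(X)=2\sqrt{2\pi}\;{\sf E}\max_{x\in X}\langle x,G\rangle,$$
where $G$ is a standard Gaussian vector. This is the mean width of the convex
hull of $X$, normalized so that it does not depend on the ambient dimension. For
a plane set it is the perimeter of the hull. The {\it dome} $\widehat C$ over a
convex set $C\subset\R^2\subset\R^n$ is the union of all $n$-dimensional balls
which have centers in $\R^2$ and whose sections by $\R^2$ lie in $C$. A
{\it contraction} is a 1-Lipschitz map.\medskip

{\bf Theorem ${\cal E}$.} Let $\Gamma$ be a closed curve in $\R^n$, $n\ge2$.

1. There is a contraction $f:\R^n\to\R^2$ with $P(f(\Gamma))\ge 2\pi/T(\Gamma)$.

2. If $\Gamma$ lies in a convex set $K$, then $T(\Gamma)\ge 2\pi/P(K)$. Equality
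holds if and only if $K$ lies in a plane and $\Gamma$ is a multiple circuit of
its boundary in that plane.

3. If $\Gamma$ lies in a dome $\widehat C$, then $T(\Gamma)\ge T(\partial C)$.
In particular, among all closed curves in a solid ellipsoid, the ellipse spanned
by the two longest axes has the least mean absolute curvature.\medskip

For $n=2$, Claim 2 is the theorem of [2] and [3]. Claim 3 contains both the
plane inequality and the inequality for the ball. One might expect that $f$ in
Claim 1 can be taken to be an orthogonal projection. We show in \S4 that this is
false.\smallskip

Call a smooth Riemannian surface $M$ {\it simple} if, at every point, the
exponential map is a diffeomorphism of its domain of definition onto $M$.
Examples are the open hemisphere and all complete simply connected surfaces of
nonpositive curvature. Maximal geodesics of $M$ will be called {\it lines}. For
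a convex set $K\subset M$, let $P(K)$ be its perimeter and $\omega(K)$ the
integral of the Gaussian curvature over $K$. Let $\omega^\pm(K)$ be the integrals
of the positive and negative parts of the curvature. If a line $\ell$ meets $K$
and divides it into closed parts $K_1$, $K_2$, put
$$\Delta_K(\ell)=P(K)-\max\{P(K_1),P(K_2)\}\ge0.$$

The tangent lines of $\Gamma$ form a continuous family if at each corner we turn
the tangent through the exterior angle (at a cusp, in either sense). We
parametrize this family by the accumulated rotation and denote it by
$\ell_\tau$, $0\le\tau\le V(\Gamma)$.\medskip

{\bf Theorem ${\cal R}$.} Let $\Gamma$ be a closed curve in a convex set $K$ on
a simple surface.

1. We have
$$P(K)\,V(\Gamma)\ \ge\ \bigl(2\pi-\omega^+(K)\bigr)L(\Gamma)
+\int_0^{V(\Gamma)}\Delta_K(\ell_\tau)\,d\tau.\eqno(1)$$

2. The equality $T(\Gamma)=(2\pi-\omega^+(K))/P(K)$ holds if and only if
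$\Gamma$ is a multiple circuit of $\partial K$ and $\omega^-(K)=0$.\medskip

By the Gauss--Bonnet formula, $V(\partial K)=2\pi-\omega(K)$. So on every simple
surface of nonnegative curvature $T(\Gamma)\ge T(\partial K)$, with equality
only for multiple circuits of $\partial K$. For the open hemisphere this settles
the question left in [3]. In the Lobachevskii plane we get
$T(\Gamma)\ge2\pi/P(K)$, and this bound is attained when $K$ is a segment. The
remainder in (1) makes the equality statement of [3] quantitative even in the
Euclidean plane.

We do not know whether the bound $T(\Gamma)\ge(2\pi-\omega^+(K))/P(K)$ persists
for discs with conjugate points. Nor do we find the least value of $T$ in every
convex body in $\R^n$.\smallskip

The proofs do not use the successive improvements of a curve on which [2] and
[3] are based. For Theorem ${\cal E}$ we unroll $\Gamma$ into a plane curve that
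always turns left, and find a long convex arc on it. Schur's bow lemma then
provides the contraction, and known theorems of Kneser--Poulsen type do the
rest. For Theorem ${\cal R}$ we cut $\Gamma$ by a line, apply the Gauss--Bonnet
formula to the convex hull of each piece, and integrate over all lines. The use
of integral geometry to compare length with rotation goes back to F\'ary [5].
For classical length estimates involving $2\pi-\omega^+$, see [13].

\section*{2. Unrolling a space curve}

In \S\S2--4 the curve lies in $\R^n$. Write $L=L(\Gamma)$, $V=V(\Gamma)$, and
extend $\Gamma$ periodically. Fill the jumps of $\Gamma'$ by shortest arcs of
the unit sphere. This gives a unit speed spherical curve $e(\tau)$,
$\tau\in\R$, and a nondecreasing function $\theta$ such that
$$\Gamma'(s)=e(\theta(s))\quad\mbox{a.e.},\qquad \theta(s+L)=\theta(s)+V.$$
In particular,
$$\langle e(\sigma),e(\tau)\rangle\ge\cos(\sigma-\tau)\qquad
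\mbox{if }|\sigma-\tau|\le\pi.\eqno(2)$$
The {\it unrolled curve} is
$\gamma(s)=\int_0^s\exp(i\theta(t))\,dt\in\mathbb C=\R^2$.

Consider the intervals $I_\tau=\{s:\ \tau-\pi<\theta(s)\le\tau+\pi\}$ and the
function
$$Q(\tau)=\int_{I_\tau}\bigl(1+\cos(\theta(s)-\tau)\bigr)\,ds.$$
It has period $V$. By Fubini's theorem $\int_0^VQ=2\pi L$, so the mean value of
$Q$ is $2\pi/T(\Gamma)$.\medskip

{\bf Lemma 1.} If $Q$ attains its maximum at $\tau$, then the arc
$\gamma(I_\tau)$ and its chord form a closed convex curve of length $Q(\tau)$.
\medskip

{\bf Proof.} The function $1+\cos t$ and its derivative vanish at $t=\pm\pi$.
Hence $Q\in C^1$, the function $Q'$ has a right derivative $Q''$ everywhere, and
$$Q'(\tau)=\int_{I_\tau}\sin(\theta-\tau)\,ds,\qquad
Q''(\tau)=-\int_{I_\tau}\cos(\theta-\tau)\,ds.\eqno(3)$$
At a maximum point, $Q'(\tau)=0$ and $c:=-Q''(\tau)\ge0$. By (3), the vector
from the beginning of the arc to its end is $c\exp(i\tau)$. So the arc is closed
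up by a segment of length $c$ with direction angle $\tau+\pi$. Along the
resulting closed curve the direction angle is nondecreasing and stays in
$(\tau-\pi,\tau+\pi]$. Therefore this curve is convex (it may be the boundary of
a segment). Its length is $|I_\tau|+c=Q(\tau)$.\hfill$\square$\medskip

The next lemma is Schur's theorem. We recall its standard proof (cf.~[7]).
\medskip

{\bf Lemma 2.} Suppose that $\gamma$, restricted to an interval $I$, is a part
of a closed convex curve passed once. Then
$|\Gamma(t)-\Gamma(s)|\ge|\gamma(t)-\gamma(s)|$ for all $s<t$ in the closure of
$I$.\medskip

{\bf Proof.} Assume that $z=\gamma(t)-\gamma(s)\ne0$. Let $\theta_1$ and
$\theta_2$ be the infimum and supremum of $\theta$ on $(s,t)$. If
$\theta_2-\theta_1\le\pi$, then $z$ has an argument
$\tau\in[\theta_1,\theta_2]$. Otherwise the direction angles on the rest of the
convex curve lie in the interval $[\theta_2,\theta_1+2\pi]$, which is shorter
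than $\pi$. Then $-z$ has an argument in that interval, and $z$ has an argument
$\tau\in[\theta_2-\pi,\theta_1+\pi]$. In both cases $|\theta-\tau|\le\pi$ on
$(s,t)$, and (2) gives
$$|\Gamma(t)-\Gamma(s)|\ge\int_s^t\langle e(\theta),e(\tau)\rangle
\ge\int_s^t\cos(\theta-\tau)=|z|.\eqno\square$$

{\bf Proof of Claim 1 of Theorem ${\cal E}$.} Let $\tau$ be a maximum point of
$Q$. By Lemmas 1 and 2, the rule $\Gamma(s)\mapsto\gamma(s)$, $s\in I_\tau$,
defines a contraction of a subset of $\R^n$ into $\R^2$. By Kirszbraun's theorem
[8], it extends to a contraction $f:\R^n\to\R^2$. Then
$$P(f(\Gamma))\ge\max Q\ge2\pi/T(\Gamma).\eqno(4)$$
This proves the claim.\hfill$\square$

\section*{3. Mean width. Domes and ellipsoids}

We use two known theorems.\smallskip

{\bf A} (Sudakov [9], Alexander [10]). If $X\subset\R^n$ is finite and
$f:X\to\R^n$ is a contraction, then $P(f(X))\le P(X)$.\smallskip

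{\bf B} (Csik\'os and Horv\'ath [11, Theorem 2.1]). If finitely many discs in
the plane are moved so that no distance between centers increases, then the
perimeter of the convex hull of their union does not increase.\smallskip

By approximation, {\bf A} holds for compact sets and {\bf B} for bounded
families of discs. Note also that $P(K')<P(K)$ for convex sets $K'\subsetneq K$.
\medskip

{\bf Proof of Claim 2 of Theorem ${\cal E}$.} By (4) and {\bf A},
$$2\pi/T(\Gamma)\le\max Q\le P(K).$$
Multiple circuits of the boundary of a plane convex set clearly give equality.

Conversely, let $2\pi/T(\Gamma)=P(K)=:p$. Then the maximum of $Q$ equals its
mean value, so $Q\equiv p$. By (3), each arc $\gamma(I_\tau)$ is closed and has
length $p$. Hence $\theta(s+p)=\theta(s)+2\pi$ a.e., and $\gamma$ runs
periodically around a convex curve of length $p$. Lemma 2 now applies to every
closed interval $J$ of length $p$, and {\bf A} gives $P(\Gamma(J))\ge p$. Thus
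{\it every arc of $\Gamma$ of length $p$ has convex hull $K$}, and so it contains
all extreme points of $K$.

Let $\Gamma(s_0)$ be an extreme point. We claim that $\gamma(s)\ne\gamma(s_0)$
for $s_0<s<s_0+p$. This is clear unless $\gamma$ runs around a segment. In that
case $\gamma(s_0)$ is an end of the segment, because $\theta$ is not constant
near $s_0$, and the claim holds again. By Lemma 2, $\Gamma(s)\ne\Gamma(s_0)$ for
these $s$. But $\Gamma$ takes the value $\Gamma(s_0)$ on
$[s_0+\varepsilon,s_0+\varepsilon+p]$ for every $\varepsilon>0$. Hence
$\Gamma(s_0+p)=\Gamma(s_0)$.

We have found a loop of length $p$ with convex hull $K$. The variation of
$\langle\Gamma,G\rangle$ along this loop is at least twice its oscillation. Both
quantities have expectation $p\sqrt{2/\pi}$, so they coincide almost surely.
Suppose that the loop contains four affinely independent points, and number them
in cyclic order. For an open set of vectors $G$, the first and third points lie
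higher than the second and fourth. For such $G$ the variation is more than twice
the oscillation, a contradiction. So $K$ lies in a plane, and the plane case of
equality ([3], or Theorem ${\cal R}$) finishes the proof.\hfill$\square$\medskip

{\bf Proof of Claim 3 of Theorem ${\cal E}$.} Let $r(x)$ be the distance from
$x\in C$ to $\partial C$ in $\R^2$. The discs with centers $x\in C$ and radii
$r(x)$ have union $C$. The corresponding balls have union $\widehat C$. Take $f$
from Claim 1. The set $f(\Gamma)\subset f(\widehat C)$ is covered by the discs
with centers $f(x)$ and radii $r(x)$. So {\bf B} gives
$$2\pi/T(\Gamma)\le P(f(\Gamma))\le P(C)=2\pi/T(\partial C).$$

An ellipsoid whose two longest semi-axes are $a\ge b$ lies in the spheroid
$x^2/a^2+|y|^2/b^2\le1$, where $x\in\R$, $y\in\R^{n-1}$. Put
$c=\sqrt{a^2-b^2}$. The identity
$$(x-ct)^2+|y|^2-b^2(1-t^2)=
b^2\Bigl(\frac{x^2}{a^2}+\frac{|y|^2}{b^2}-1\Bigr)+\Bigl(at-\frac{cx}a\Bigr)^2$$
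shows that this spheroid is the union of the balls with centers $(ct,0)$ and
radii $b\sqrt{1-t^2}$, $|t|\le1$. Hence it lies in the dome over the ellipse
with semi-axes $a$ and $b$.\hfill$\square$

\section*{4. Orthogonal projections do not suffice}

{\bf Proposition.} There is a closed polygonal line $\Gamma\subset\R^5$ such
that $P(\Pi(\Gamma))<2\pi/T(\Gamma)$ for every orthogonal projection $\Pi$ onto
a plane.\medskip

{\bf Proof.} Let $v,u_0,u_1,u_2,u_3$ be an orthonormal basis, with indices taken
modulo 4. Put
$$y_i^\pm=\pm\tfrac12u_i+\tfrac1{10}(u_{i-1}-u_{i+1}).$$
For small $\varepsilon>0$, let $A_i^\pm=\varepsilon y_i^\pm$ for even $i$ and
$A_i^\pm=v+\varepsilon y_i^\pm$ for odd $i$. Let $\Gamma$ be the octagon
$A_0^-A_0^+A_1^-A_1^+A_2^-A_2^+A_3^-A_3^+$. Its short edges are the vectors
$\varepsilon u_i$, and
$$\langle y_i^--y_{i-1}^+,u_i\rangle=\langle y_{i+1}^--y_i^+,u_i\rangle=-\tfrac25.$$
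So all eight exterior angles equal $\frac\pi2+\frac25\varepsilon+o(\varepsilon)$.
The length is $4+4\varepsilon+o(\varepsilon)$. Therefore
$$\frac{2\pi}{T(\Gamma)}=2+\Bigl(2-\frac8{5\pi}\Bigr)\varepsilon+o(\varepsilon),
\qquad 2-\frac8{5\pi}>1.49.\eqno(5)$$

Let $Y_0$ and $Y_1$ consist of the points $y_i^\pm$ with even and odd $i$
respectively, and let $h_0$, $h_1$ be their support functions. In the plane of
projection choose an orthonormal basis $p,q$ with $q\perp v$ and
$\lambda:=\langle p,v\rangle\ge0$. With $\xi=p\cos\varphi+q\sin\varphi$, Cauchy's
formula reads
$$P(\Pi(\Gamma))=\int_0^{2\pi}\max\{\varepsilon h_0(\xi),\
\lambda\cos\varphi+\varepsilon h_1(\xi)\}\,d\varphi=2\lambda+O(\varepsilon).$$
Only planes with $P(\Pi(\Gamma))\ge2$ matter. For them $\lambda=1-O(\varepsilon)$,
so $p=v+O(\sqrt\varepsilon)$ and $h_k(\xi)=h_k(q\sin\varphi)+O(\sqrt\varepsilon)$.
Thus, uniformly over these planes,
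$$P(\Pi(\Gamma))\le2+\varepsilon\bigl(h_0(q)+h_0(-q)+h_1(q)+h_1(-q)\bigr)
+o(\varepsilon).$$
The coefficient of $\varepsilon$ equals $\langle a+b,q\rangle$ for some
$a\in Y_0-Y_0$ and $b\in Y_1-Y_1$. A nonzero vector $a$ is one of
$$\pm u_0,\qquad\pm u_2,\qquad\tfrac12(\pm u_0\pm u_2)\pm\tfrac15(u_1-u_3).$$
The list for $b$ is obtained by shifting the indices by 1. Hence
$$|a+b|^2\le\max\Bigl\{2,\ \bigl(\tfrac65\bigr)^2+\bigl(\tfrac15\bigr)^2+\tfrac12,\
4\bigl(\tfrac7{10}\bigr)^2\Bigr\}=2.$$
So $P(\Pi(\Gamma))\le2+\sqrt2\,\varepsilon+o(\varepsilon)$, which is less than
(5) for small $\varepsilon$.\hfill$\square$

\section*{5. Polygonal lines on a simple surface}

From now on we work on a simple surface $M$. Polar coordinates centered at any
point cover $M$, and two points lie on exactly one line. Hence elementary
convexity works as in the plane. A line bounds two convex half-planes. The
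convex hull of a finite set is a polygon whose vertices belong to the set. A
point outside a convex set is strictly separated from it by a nonempty open set
of lines.

We use the Crofton measure $dg$ on the set of lines [12, Ch.~19]. For a
polygonal line $\Gamma$ and a measurable function $F\ge0$,
$$\int\sum_{A\in g\cap\Gamma}F(A,g)\,dg=
\int_\Gamma ds\int_0^\pi F(\Gamma(s),g_\alpha)\sin\alpha\,d\alpha,\eqno(6)$$
where $g_\alpha$ is the line through $\Gamma(s)$ making the angle $\alpha$ with
$\Gamma'(s)$. The lines meeting a convex set $K$ have measure $P(K)$. It follows
that $P$ is strictly monotone on convex sets and is continuous along decreasing
sequences of them.

In this section $\Gamma\subset K$ is a closed polygonal line {\it in general
position}: it has at least three vertices, and no three of them lie on a line.
Almost every line $g$ avoids the vertices and the self-intersection points of
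$\Gamma$, and we consider only such lines. The line $g$ crosses $\Gamma$ at an
even number $N(g)$ of points. If $N(g)>0$, these points divide $\Gamma$ into
$N(g)$ arcs, lying alternately on the two sides of $g$.

Let $\sigma$ be one of these arcs, going from $A$ to $B$. Its convex hull
$H_\sigma$ is a polygon with side $AB$. Denote the interior angles of $H_\sigma$
at $A$ and $B$ by $w_+(A,g)$ and $w_-(B,g)$. In this way both $w_+$ and $w_-$
are defined at every crossing point.\medskip

{\bf Lemma 3.} If $A\in\Gamma$ is neither a vertex nor a self-intersection
point, then
$$\int_0^\pi w_\pm(A,g_\alpha)\sin\alpha\,d\alpha\ge\pi.$$

{\bf Proof.} Reversal of the curve interchanges $w_+$ and $w_-$, so consider
$w_+$. Follow $\Gamma$ from $A$. Let $\psi(t)$, $0<t<L(\Gamma)$, be the
continuous polar angle of the moving point as seen from $A$, with $\psi=0$ on
the initial edge. Just before the return to $A$, the angle $\psi$ is an odd
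multiple of $\pi$. Put
$$a(t)=\max_{(0,t]}\psi,\qquad b(t)=-\min_{(0,t]}\psi.$$
The sum $a+b$ is continuous and nondecreasing, and takes all values in
$[0,\pi]$.

The next crossing with $g_\alpha$ occurs at the first moment $t_\alpha$ when
$\psi$ equals $\alpha$ or $\alpha-\pi$. Up to that moment the polar angles fill
the interval $[-b(t_\alpha),a(t_\alpha)]$, which is shorter than $\pi$. The
corresponding sector is convex, so $w_+(A,g_\alpha)=a(t_\alpha)+b(t_\alpha)$.

Given $x\in(0,\pi)$, choose $t$ with $a(t)+b(t)=x$, and write $a=a(t)$,
$b=b(t)$. If $a<\alpha<\pi-b$, then $t_\alpha>t$, and so
$w_+(A,g_\alpha)\ge x$. Therefore
$$\int_{\{w_+\ge x\}}\sin\alpha\,d\alpha\ge\cos a+\cos b
=2\cos\frac x2\cos\frac{a-b}2\ge1+\cos x.$$
It remains to integrate over $x\in(0,\pi)$.\hfill$\square$\medskip

Apart from finitely many values of $\tau$, the line $\ell_\tau$ is tangent at a
definite vertex of $\Gamma$, and the two edges at that vertex lie on one side of
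it. Call the pair $(g,\tau)$ {\it good} if $N(g)>0$ and $\ell_\tau$ supports
$H_\sigma$, where $\sigma$ is the arc containing this vertex. Let $\rho(g)$ be
the measure of the set of $\tau$ for which $(g,\tau)$ is good.\medskip

{\bf Lemma 4.} For almost every line $g$,
$$\sum_{A\in g\cap\Gamma}\bigl(w_+(A,g)+w_-(A,g)\bigr)
\le\rho(g)+\tfrac12N(g)\,\omega^+(K).$$

{\bf Proof.} Let $\sigma$ be an arc from $A$ to $B$. By the Gauss--Bonnet
formula, $w_+(A,g)+w_-(B,g)$ equals $\omega(H_\sigma)$ plus the sum of the
exterior angles of $H_\sigma$ at its other vertices. Each of those vertices is a
vertex of $\Gamma$ lying on $\sigma$. The exterior angle there is the angular
measure of the support lines of $H_\sigma$ through it. Every such line has the
two edges of $\Gamma$ on one side, so it is one of the lines $\ell_\tau$, and
$(g,\tau)$ is good. Hence these exterior angles, summed over all arcs, give at
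most $\rho(g)$.

Let $K_1$, $K_2$ be the parts into which $g$ divides $K$. Half of the polygons
$H_\sigma$ lie in $K_1$ and half in $K_2$. Thus
$$\sum_\sigma\omega(H_\sigma)\le\tfrac12N(g)\bigl(\omega^+(K_1)+\omega^+(K_2)\bigr)
=\tfrac12N(g)\,\omega^+(K).\eqno\square$$

{\bf Lemma 5.} Inequality (1) holds for polygonal lines in general position.
\medskip

{\bf Proof.} Integrate the inequality of Lemma 4 over $g$. By (6) and Lemma 3,
the left side gives at least $2\pi L(\Gamma)$. Also $\int N\,dg=2L(\Gamma)$ by
(6). Hence
$$\bigl(2\pi-\omega^+(K)\bigr)L(\Gamma)\le\int\rho(g)\,dg.$$
Fix $\tau$. Let $K'$ be the closed part of $K$, cut off by $\ell_\tau$, which
contains the two edges at the corresponding vertex. If $(g,\tau)$ is good, then
the whole arc through that vertex lies in $K'$. The ends of the arc are on $g$,
so $g$ meets $K'$. The measure of such lines is
$P(K')\le P(K)-\Delta_K(\ell_\tau)$. By Fubini's theorem,
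$$\int\rho(g)\,dg\le\int_0^{V(\Gamma)}\bigl(P(K)-\Delta_K(\ell_\tau)\bigr)\,d\tau.
\eqno\square$$

\section*{6. Passage to arbitrary curves}

We first record a semicontinuity property. Let convex sets $K_j$ decrease to
$K$, and let lines $\ell_j$ meeting $K_j$ converge to $\ell$. Then
$P(K_j)\to P(K)$. Each of the two parts of $K_j$ eventually lies in any given
neighborhood of the corresponding part of $K$. Therefore
$$\liminf\Delta_{K_j}(\ell_j)\ge\Delta_K(\ell).\eqno(7)$$

{\bf Proof of Claim 1 of Theorem ${\cal R}$.} Traverse $\Gamma$ exactly $m$
times. Let $\theta$ now denote the signed angle between the velocity and a
parallel field along the curve. Fill in the jumps of $\theta$, and take as a
parameter the sum $u\in[0,U]$ of the accumulated length and rotation. Then the
arc length $s(u)$ and the angle $\theta(u)$ are Lipschitz functions. Let
$\ell(u)$ be the corresponding tangent line.

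Put $u_i=iU/j$. Starting with the initial point and direction of the curve,
construct a polygonal line as follows. Its $i$-th edge has length
$s(u_i)-s(u_{i-1})+j^{-2}$ and is followed by a turn through the angle
$\theta(u_i)-\theta(u_{i-1})$. A curve and a parallel field along it are
recovered from the angle function by an ordinary differential equation. By
Gronwall's inequality they depend continuously, in the uniform norm, on the angle
function in $L^1$ (cf.~[14, \S2]). So as $j\to\infty$, uniformly in $i$, the
$i$-th vertex approaches $\Gamma(s(u_i))$ and all tangent lines at this vertex
approach $\ell(u_i)$.

Join the ends of the polygonal line by a segment, and move the vertices into
general position by a sufficiently small perturbation. We obtain closed
polygonal lines $\Gamma_j$ with
$$L(\Gamma_j)\to mL(\Gamma),\qquad\limsup V(\Gamma_j)\le mV(\Gamma)+2\pi.$$
Let $K_j$ be the closed convex hull of
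$K\cup\Gamma_j\cup\Gamma_{j+1}\cup\dots$. These sets are compact, since a compact
subset of $M$ can be covered by finitely many triangles. By the separation
property they decrease to $K$. So $P(K_j)\to P(K)$ and
$\omega^+(K_j)\to\omega^+(K)$.

Let $R_j$ be the integral in (1) for $\Gamma_j$ and $K_j$, and let $R$ be the
same integral for $\Gamma$ and $K$. For $u\in(u_{i-1},u_i)$ with $i<j$, let
$d_j(u)$ be the exterior angle of $\Gamma_j$ at the end of its $i$-th edge,
divided by $U/j$. Let $f_j(u)$ be the infimum of $\Delta_{K_j}$ over the tangent
lines at that vertex. Put $d_j=f_j=0$ on the last interval. Then
$d_j\to|\theta'|$ a.e., and $\liminf f_j(u)\ge\Delta_K(\ell(u))$ a.e.\ by (7).
Fatou's lemma gives
$$\liminf R_j\ge\liminf\int_0^Uf_j\,d_j\,du
\ge\int_0^U\Delta_K(\ell(u))\,|\theta'(u)|\,du=mR.$$
Passing to the limit in Lemma 5, we get
$$P(K)\bigl(mV(\Gamma)+2\pi\bigr)\ge m\bigl(2\pi-\omega^+(K)\bigr)L(\Gamma)+mR.$$
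Divide by $m$ and let $m\to\infty$.\hfill$\square$

\section*{7. The case of equality}

{\bf Proof of Claim 2 of Theorem ${\cal R}$.} Let
$T(\Gamma)=(2\pi-\omega^+(K))/P(K)$. Then the integral in (1) vanishes. By (7)
its integrand is lower semicontinuous, so $\Delta_K(\ell_\tau)=0$ for all
$\tau$. Since $P$ is strictly monotone, no line $\ell_\tau$ has points of $K$
strictly on both sides.

Suppose that $K$ has interior points. Then none of them lies on a line
$\ell_\tau$, and hence $\Gamma\subset\partial K$. Orient the lines $\ell_\tau$
along the curve. They vary continuously and miss the interior of $K$, so $K$
stays on the same side of all of them. Thus $\Gamma$ moves along $\partial K$ in
a fixed direction, that is, it is a multiple circuit of $\partial K$.

Suppose that $K$ is a segment. A reversal of $\Gamma$ at an inner point of $K$
would give a line $\ell_\tau$ separating the ends of $K$. So $\Gamma$ turns back
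only at the ends, and again it is a multiple circuit of $\partial K$.

Finally, a multiple circuit of $\partial K$ has
$$T(\Gamma)=\frac{2\pi-\omega(K)}{P(K)}=\frac{2\pi-\omega^+(K)+\omega^-(K)}{P(K)}.$$
So it gives equality exactly when $\omega^-(K)=0$.\hfill$\square$\bigskip

\centerline{References}
\medskip

1. S. Tabachnikov. The tale of a geometric inequality // MASS colloquium
lecture.

2. J. Lagarias, T. Richardson. Convexity and the average curvature of plane
curves // Geom. Dedicata, 67 (1997), 1--30.

3. A.I. Nazarov, F.V. Petrov. On Tabachnikov's conjecture // St. Petersburg
Math. J., 19 (2008), 125--135; arXiv:math/0507379.

4. E. Larson. The DNA inequality in non-convex regions // arXiv:0801.1929.

5. I. F\'ary. Sur certaines in\'egalit\'es g\'eom\'etriques // Acta Sci. Math.
(Szeged), 12 (1950), 117--124.

6. G.D. Chakerian. On some geometric inequalities // Proc. Amer. Math. Soc., 15
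(1964), 886--888.

7. J.M. Sullivan. Curves of finite total curvature // Discrete Differential
Geometry, Birkh\"auser, 2008; arXiv:math/0606007.

8. M.D. Kirszbraun. \"Uber die zusammenziehende und Lipschitzsche
Transformationen // Fund. Math., 22 (1934), 77--108.

9. V.N. Sudakov. Gaussian random processes and measures of solid angles in
Hilbert space // Dokl. Akad. Nauk SSSR, 197 (1971), 43--45 (Russian).

10. R. Alexander. Lipschitzian mappings and total mean curvature of polyhedral
surfaces. I // Trans. Amer. Math. Soc., 288 (1985), 661--678.

11. B. Csik\'os, M. Horv\'ath. Two Kneser--Poulsen-type inequalities in planes
of constant curvature // Acta Math. Hungar., 155 (2018); arXiv:1711.03352.

12. L.A. Santal\'o. Integral Geometry and Geometric Probability.
Addison-Wesley, 1976.

13. Yu.D. Burago, V.A. Zalgaller. Geometric Inequalities. Springer, 1988.

14. M. Ghomi, J.I. Stavroulakis. A quantitative Schur comparison theorem for
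curves in CAT($k$) spaces // arXiv:2607.15106.

\end{document}
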